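\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}

\title{A short proof of Lecomte's test for Borel sets with countable sections.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\potP}{\mathrm{pot}(\mathbf{\Pi}^{0}_{2})}
\newcommand{\potS}{\mathrm{pot}(\mathbf{\Sigma}^{0}_{2})}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\maketitle

\noindent{\footnotesize {\bf Abstract.} Lecomte showed that a single Borel set detects, through a pair of embeddings, the Borel relations with countable sections that are not potentially $G_\delta$. We prove this by one Cantor scheme, with no effective descriptive set theory and no transfinite recursion.}

\section*{1 Introduction.}

This note gives a new proof of the main result of [Le1], and can be read without that paper. The background needed is classical, and our reference for it is [Ke]. The result is modelled on the following theorem of Hurewicz, which will not be used in the proof.\bigskip

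\noindent{\bf Theorem.} {\it A Borel subset $A$ of a Polish space $X$ fails to be $G_\delta$ exactly when, for some continuous injection $u:2^\omega\to X$, the set $u^{-1}(A)$ consists of the eventually zero sequences.}\bigskip

In a product, one may try to lower the complexity of a set by refining the topologies of the two factors. The corresponding notion is due to Louveau [Lo].\bigskip

\noindent{\bf Definition.} {\it Let $X$, $Y$ be Polish spaces. A Borel set $A\subseteq X\times Y$ is $\potP$ if it is $G_\delta$ in $(X,\sigma)\times(Y,\tau)$ for some zero-dimensional Polish topologies $\sigma$, $\tau$ refining those of $X$, $Y$. The class $\potS$ is defined likewise, with $F_\sigma$ in place of $G_\delta$.}\bigskip

Our goal is the following statement, which is Theorem 7 of [Le1].\bigskip

\noindent{\bf Theorem 5.} (Lecomte) {\it There is a Borel set $B\subseteq\omega^\omega\times\omega^\omega$ with the following property. Whenever $X$, $Y$ are Polish spaces and $A\subseteq X\times Y$ is a Borel set with countable horizontal and vertical sections, these conditions are equivalent:\smallskip

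\noindent (a) $A$ is not $\potP$.\smallskip

\noindent (b) There are topological embeddings $u:\omega^\omega\to X$ and $v:\omega^\omega\to Y$ with $\overline B\cap(u\times v)^{-1}(A)=B$.}\bigskip

The proof in [Le1] extracts a system of partial homeomorphisms from $A$, using the Gandy--Harrington topology and the effective results of [Lo]. It thins this system three times, once in order to destroy the relations between compositions of its members, and then embeds a fixed example into it. Debs and Lecomte later found tests for all the classes $\mathrm{pot}(\mathbf{\Pi}^0_\xi)$, with no hypothesis on the sections (see [Le2], [Le3]), but at rank two their maps cannot be taken injective. The closest work is that of Lecomte and Zamora [Le-Z], who obtain injective tests, more generally for the separation of analytic sets, when $A$ is acyclic or has countable sections. They too use the Gandy--Harrington topology, along with the effective criterion for potential separation from [Le3], and they derive injectivity from a property that they call quasi-acyclicity.\bigskip

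Here we work with the countable unions of Borel rectangles on which $A$ is already $\potP$. The effective theory is then replaced by two elementary facts: a set which is locally $G_\delta$ is $G_\delta$, and so is the union of two $G_\delta$ sets (Lemma 1). Injectivity needs no separate construction. At each step we join two finite connected configurations whose corresponding edges lie in the same partial injections, and two such configurations are either equal or different at every vertex.\bigskip

The other ingredients are borrowed. Our set $B$ is a variant of the examples in [Le2], Section 5, which descend from the graph $\mathbb{G}_0$ of [K-S-T]. The decomposition of $A$ into partial injections, and the use of Baire category for (b) $\Rightarrow$ (a), are in [Le1]. The method of doubling a large set of finite configurations is that of A.~Bernshteyn's proof of the $\mathbb{G}_0$-dichotomy, in the line of Miller's classical proofs [Mi]; see [MW], where it is described and applied to the $L_0$-dichotomy.\bigskip

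Apart from Baire's theorem, the proof of Theorem 5 uses only the following facts about Polish spaces.\medskip

\noindent (F1) (Lusin--Souslin, [Ke], 15.1) If a continuous map is injective on a Borel set, then the image of this set is Borel. In particular, a finer Polish topology has the same Borel sets.\smallskip

\noindent (F2) ([Ke], 13.3 and 13.5) Given countably many finer Polish topologies and countably many Borel sets, some zero-dimensional Polish topology refines all these topologies and makes all these sets clopen.\smallskip

\noindent (F3) (Lusin--Novikov, [Ke], 18.10) A Borel set with countable vertical sections is a countable union of graphs of Borel functions with Borel domains.\smallskip

\noindent (F4) ([Ke], 8.38) A Borel map has a continuous restriction to some dense $G_\delta$ set.

\section*{2 Study of a Borel set with countable sections which is not $\potP$.}

We first describe the objects to be embedded. Concatenation is written by juxtaposition, $N_s$ is the set of $\alpha\in2^\omega$ extending $s$, and $E_0$ is the set of $(\alpha,\beta)\in2^\omega\times2^\omega$ such that $\alpha(n)=\beta(n)$ for all but finitely many $n$.\bigskip

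\noindent{\bf Definition.} {\it A sequence $(s_n,t_n)_{n\in\omega}$ is a \emph{frame} if $(s_n,t_n)\in T_n$ for each $n$, where the sets $T_n\subseteq2^n\times2^n$ are given by $T_0:=\{(\emptyset,\emptyset)\}$ and
$$T_{n+1}:=\{(si,ti)\mid (s,t)\in T_n,\ i\in2\}\cup\{(s_n0,t_n1)\}.$$
We put $T:=\bigcup_nT_n$ and $[T]:=\{(\alpha,\beta)\in2^\omega\times2^\omega\mid\forall n\ \ (\alpha|n,\beta|n)\in T_n\}$.}\bigskip

View $T_n$ as a bipartite graph between two disjoint copies of $2^n$. Then $T_{n+1}$ consists of two copies of $T_n$ joined by an edge. By induction, each $T_n$ is connected.\bigskip

For the rest of this section, fix a frame, Polish spaces $X$ and $Y$, and a Borel set $A\subseteq X\times Y$ which has countable horizontal and vertical sections and is not $\potP$. Apply (F3) in both directions and intersect the pieces. This gives
$$A=\bigcup_{j\in\omega}A_j,$$
where each $A_j$ is the graph of an injective Borel function with Borel domain. By (F2), we can refine the topology of $X$ so that these domains are clopen and these functions are continuous. The set $A$ is still not $\potP$, and a map into $X$ which is continuous for the new topology is continuous for the old one. So we may assume that each $A_j$ is closed.\bigskip

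\noindent{\bf Definition.} {\it A Borel rectangle $R\subseteq X\times Y$ is \emph{tame} if $A\cap R$ is $\potP$. A \emph{small set} is a countable union of tame rectangles.}

\begin{lem} Let $R$ be a Borel rectangle, $O$ a small set, and $F\subseteq A$ a closed subset of $X\times Y$. If $A\cap R\subseteq O\cup F$, then $R$ is tame.\end{lem}

\noindent{\bf Proof.} Write $O=\bigcup_iR_i$, with each $R_i$ tame. By (F2), there are finer zero-dimensional Polish topologies on $X$ and $Y$ for which $R$ and the $R_i$ are clopen and every $A\cap R_i$ is $G_\delta$. For these topologies, $O$ is open and $O\setminus A=\bigcup_i(R_i\setminus A)$ is $F_\sigma$. Hence $A\cap O$ is $G_\delta$, and so is $A\cap R=R\cap\big((A\cap O)\cup F\big)$.\hfill$\square$\bigskip

\noindent{\bf Definition.} {\it An \emph{$n$-configuration} is a point $c=(x_s,y_s)_{s\in2^n}$ of $(X\times Y)^{2^n}$. Its \emph{edges} are the pairs $(x_s,y_t)$ with $(s,t)\in T_n$. A set $H$ of $n$-configurations is \emph{large} if, for every small set $O$, some member of $H$ has no edge in $O$.}\bigskip

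Large sets are nonempty. Since a countable union of small sets is small, we also have:
\begin{equation}
\mbox{if a large set is covered by countably many sets, then one of them is large.}\tag{$*$}
\end{equation}
Given $n$-configurations $c=(x_s,y_s)_s$ and $c'=(x'_s,y'_s)_s$, let $c\oplus c'$ be the $(n+1)$-configuration with value $(x_s,y_s)$ at $s0$ and $(x'_s,y'_s)$ at $s1$. Its edges are those of $c$, those of $c'$, and $(x_{s_n},y'_{t_n})$.

\begin{lem} Let $H$ be a large Borel set of $n$-configurations on which all the coordinate maps $c\mapsto x_s$ and $c\mapsto y_s$ are injective, and let $F\subseteq A$ be closed in $X\times Y$. Then the following set is large:
$$D:=\{c\oplus c'\mid c,c'\in H\mbox{ and }(x_{s_n},y'_{t_n})\in A\setminus F\}.$$\end{lem}

\noindent{\bf Proof.} Let $O$ be small, and let $H'$ be the Borel set of members of $H$ with no edge in $O$. By (F1), the rectangle
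$$R:=\{x_{s_n}\mid c\in H'\}\times\{y_{t_n}\mid c\in H'\}$$
is Borel. As $(s_n,t_n)\in T_n$, every member of $H'$ has an edge in $R$, so every member of $H$ has an edge in $O\cup R$. Since $H$ is large, $R$ is not tame. By Lemma 1, some point of $A\cap R$ lies outside $O\cup F$. This point has the form $(x_{s_n},y'_{t_n})$ with $c,c'\in H'$. Then $c\oplus c'$ belongs to $D$ and has no edge in $O$.\hfill$\square$

\begin{thm} There are continuous injections $u:2^\omega\to X$ and $v:2^\omega\to Y$ such that
$$[T]\cap(u\times v)^{-1}(A)=[T]\cap E_0.$$\end{thm}

\noindent{\bf Proof.} Fix countable bases of $X$ and $Y$, and compatible complete metrics bounded by $1$. We choose open sets $U_s\subseteq X$ and $V_s\subseteq Y$ for $s\in2^{<\omega}$, and integers $k(s,t)$ for $(s,t)\in T$. Let $H_n$ denote the Borel set of $n$-configurations such that
$$(x_s,y_s)\in U_s\times V_s\ \mbox{ for all }s\in2^n,\qquad (x_s,y_t)\in A_{k(s,t)}\ \mbox{ for all }(s,t)\in T_n.$$
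The requirements are:\medskip

\begin{tabular}{ll}
(i) & $\overline{U_{si}}\subseteq U_s$, $\overline{V_{si}}\subseteq V_s$, and $U_s$, $V_s$ have diameter at most $2^{-|s|}$,\\[2pt]
(ii) & $U_{s0}\cap U_{s1}=V_{s0}\cap V_{s1}=\emptyset$,\\[2pt]
(iii) & $k(si,ti)=k(s,t)$ for $(s,t)\in T$ and $i\in2$,\\[2pt]
(iv) & $U_{s_n0}\times V_{t_n1}$ is disjoint from $A_0\cup\dots\cup A_n$,\\[2pt]
(v) & $H_n$ is large.
\end{tabular}\bigskip

\noindent$\bullet$ We first check that this is enough. The sets $U_s$ and $V_s$ are nonempty by (v). So, by (i) and (ii), the formulas $\{u(\alpha)\}=\bigcap_nU_{\alpha|n}$ and $\{v(\beta)\}=\bigcap_nV_{\beta|n}$ define continuous injections. Let $(\alpha,\beta)\in[T]$.\medskip

If $(\alpha,\beta)\in E_0$, then by (iii) the sequence $k(\alpha|n,\beta|n)$ is eventually equal to some $j$. As $H_n\neq\emptyset$, the closed set $A_j$ meets $U_{\alpha|n}\times V_{\beta|n}$ for all sufficiently large $n$. Thus $(u(\alpha),v(\beta))\in A_j\subseteq A$.\medskip

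Otherwise $\alpha(n)\neq\beta(n)$ for infinitely many $n$. For each such $n$, the pair $(\alpha|(n+1),\beta|(n+1))$ can only be $(s_n0,t_n1)$, so $(u(\alpha),v(\beta))\notin A_0\cup\dots\cup A_n$ by (iv). Thus $(u(\alpha),v(\beta))\notin A$.\bigskip

\noindent$\bullet$ We now make the choices, level by level. A $0$-configuration is a point of $X\times Y$, and is its own unique edge. Since $X\times Y$ is not tame, Lemma 1 with $F=\emptyset$ shows that no small set contains $A$. In other words, $A$ is large. By $(*)$, some $A_j$ is large. Put $k(\emptyset,\emptyset):=j$, $U_\emptyset:=X$ and $V_\emptyset:=Y$.\medskip

Suppose that level $n$ has been defined. Each $A_j$ is the graph of an injection, so for $c,c'\in H_n$ and $(s,t)\in T_n$ we have $x_s=x'_s\Leftrightarrow y_t=y'_t$. As $T_n$ is connected, two members of $H_n$ which agree at one vertex are equal. That is, the coordinate maps are injective on $H_n$. Apply Lemma 2 to $H_n$ and
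$$F:=A_0\cup\dots\cup A_n\cup A_{k(s_n,t_n)},$$
and let $D$ be the resulting large set.\medskip

Consider any $c\oplus c'\in D$. We have $(x_{s_n},y_{t_n})\in F$ and $(x_{s_n},y'_{t_n})\notin F$, so $c\neq c'$. Therefore $x_s\neq x'_s$ and $y_s\neq y'_s$ for every $s\in2^n$. Since moreover $F$ is closed, sufficiently small basic neighborhoods
$$U_{s0}\ni x_s,\qquad U_{s1}\ni x'_s,\qquad V_{s0}\ni y_s,\qquad V_{s1}\ni y'_s\qquad(s\in2^n)$$
satisfy (i), (ii) and (iv). Let $k(s_n0,t_n1)$ be any $j$ with $(x_{s_n},y'_{t_n})\in A_j$, and define $k$ on the rest of $T_{n+1}$ by (iii). The set $H_{n+1}$ given by these choices contains $c\oplus c'$.\medskip

Thus $D$ is covered by the sets $H_{n+1}$ arising from the countably many choices of basic open sets and integers which satisfy (i)--(iv) at level $n+1$. By $(*)$, one of these choices also satisfies (v).\hfill$\square$

\section*{3 The example and the proof of the main result.}

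\noindent{\bf Notation.} List all pairs of finite binary sequences of equal length as $(a_n,b_n)_{n\in\omega}$, in order of nondecreasing length, so that $l_n:=|a_n|\leq n$. Define recursively
$$(s_n,t_n):=\begin{cases}(a_n0^{n-l_n},\,b_n0^{n-l_n})&\mbox{if }(a_n,b_n)\in T_{l_n},\\ (0^n,0^n)&\mbox{otherwise.}\end{cases}$$
In both cases $(s_n,t_n)\in T_n$. So this is a frame, and every member of $T$ is extended by some $(s_n,t_n)$. We use this frame from now on.

\begin{lem} Let $G$ be a dense $G_\delta$ subset of $2^\omega$. Then $[T]\cap E_0\cap G^2$ is dense and meager in $[T]$. In particular, it is not $G_\delta$.\end{lem}

\noindent{\bf Proof.} The sets $W_{s,t}:=[T]\cap(N_s\times N_t)$, for $(s,t)\in T$, form a basis of the nonempty compact space $[T]$. Fix $(s,t)\in T$. For comeagerly many $\gamma\in2^\omega$, both $s\gamma$ and $t\gamma$ are in $G$, and then $(s\gamma,t\gamma)\in W_{s,t}\cap E_0\cap G^2$. This proves density.\medskip

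Next, $E_0$ is the union of the closed sets $C_m:=\{(\alpha,\beta)\mid\forall n\geq m\ \ \alpha(n)=\beta(n)\}$. Given $m$, take $(s_n,t_n)$ extending $(s0^m,t0^m)$. Then $n\geq m$, so $(s_n0^\infty,t_n10^\infty)\in W_{s,t}\setminus C_m$. Hence each $C_m\cap[T]$ is nowhere dense in $[T]$. The last assertion follows from Baire's theorem.\hfill$\square$

\begin{thm} There is a Borel set $B\subseteq\omega^\omega\times\omega^\omega$ with the following property. Whenever $X$, $Y$ are Polish spaces and $A\subseteq X\times Y$ is a Borel set with countable horizontal and vertical sections, these conditions are equivalent:\smallskip

\noindent (a) $A$ is not $\potP$.\smallskip

\noindent (b) There are topological embeddings $u:\omega^\omega\to X$ and $v:\omega^\omega\to Y$ with $\overline B\cap(u\times v)^{-1}(A)=B$.\end{thm}

\noindent{\bf Proof.} The homeomorphism $(n_i)_i\mapsto0^{n_0}10^{n_1}1\dots$ identifies $\omega^\omega$ with the dense $G_\delta$ set $P\subseteq2^\omega$ of sequences with infinitely many ones. Put
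$$B:=[T]\cap E_0\cap P^2.$$
Its closure $\overline B$, taken in $P^2$, is contained in $[T]$.\bigskip

\noindent$\bullet$ Assume (a). The maps given by Theorem 3 are embeddings, because $2^\omega$ is compact. Their restrictions $u$, $v$ to $P$ are embeddings too, and $\overline B\cap(u\times v)^{-1}(A)=\overline B\cap E_0=B$.\bigskip

\noindent$\bullet$ Assume (b), and suppose that $A$ is $G_\delta$ in $(X,\sigma)\times(Y,\tau)$, where $\sigma$, $\tau$ are finer Polish topologies. By (F1), $u:P\to(X,\sigma)$ and $v:P\to(Y,\tau)$ are Borel. By (F4), both have continuous restrictions to some dense $G_\delta$ set $G\subseteq P$. Then
$$[T]\cap E_0\cap G^2=B\cap G^2=\overline B\cap G^2\cap(u\times v)^{-1}(A)$$
is $G_\delta$ in $G^2$, hence in $2^\omega\times2^\omega$. This contradicts Lemma 4.\hfill$\square$

\section*{4 The role of the hypothesis on the sections.}

By Theorem 15 of [Le1], countability of the vertical sections alone does not suffice in Theorem 5. If injectivity is given up, our argument covers all $\potS$ sets, which include the Borel sets with countable vertical sections by (F2) and (F3). The resulting statement is a special case of the theorem of Debs and Lecomte, and it contains the conjecture recalled in the introduction of [Le1].

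\begin{prop} Let $X$, $Y$ be Polish spaces and let $A\subseteq X\times Y$ be $\potS$. Then $A$ is not $\potP$ if and only if there are continuous maps $u:2^\omega\to X$ and $v:2^\omega\to Y$ with $[T]\cap(u\times v)^{-1}(A)=[T]\cap E_0$.\end{prop}

\noindent{\bf Proof.} If such maps exist, argue as in the second point of the previous proof, with $2^\omega$ and $[T]$ in place of $P$ and $\overline B$. Conversely, refine the topologies so that $A$ is a union of closed sets $A_j$, and follow the proof of Theorem 3 without requirement (ii). The injectivity of the coordinate maps was used only for (ii) and to apply Lemma 2, so it remains to prove Lemma 2 without this hypothesis.\medskip

The sides of the rectangle $R=U\times V$ in its proof are now analytic, and we must see that $R$ meets $S:=A\setminus(O\cup F)$. Suppose not. Disjoint analytic sets are separated by a Borel set ([Ke], 14.7). So there is a Borel set $U'\supseteq U$ disjoint from $\{x\mid\exists y\in V\ (x,y)\in S\}$, and then a Borel set $V'\supseteq V$ disjoint from $\{y\mid\exists x\in U'\ (x,y)\in S\}$. By Lemma 1, $U'\times V'$ is tame. But every member of the large set $H$ has an edge in $O\cup(U'\times V')$, a contradiction.\hfill$\square$

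\section*{5 References.}

\noindent [Ke]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995\smallskip

\noindent [K-S-T]\ \ A. S. Kechris, S. Solecki and S. Todor\v cevi\'c, {\it Borel chromatic numbers,} Adv. Math. 141 (1999), 1--44\smallskip

\noindent [Le1]\ \ D. Lecomte, {\it Complexit\'e des bor\'eliens \`a coupes d\'enombrables,} Fund. Math. 165 (2000), 139--174\smallskip

\noindent [Le2]\ \ D. Lecomte, {\it Hurewicz-like tests for Borel subsets of the plane,} Electron. Res. Announc. Amer. Math. Soc. 11 (2005), 95--102, arXiv:0710.0154\smallskip

\noindent [Le3]\ \ D. Lecomte, {\it How can we recognize potentially $\mathbf{\Pi}^0_\xi$ subsets of the plane?,} J. Math. Log. 9 (2009), arXiv:0905.4875\smallskip

\noindent [Le-Z]\ \ D. Lecomte and R. Zamora, {\it Injective tests of low complexity in the plane,} Math. Log. Q. 65 (2019), arXiv:1507.05015\smallskip

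\noindent [Lo]\ \ A. Louveau, {\it Ensembles analytiques et bor\'eliens dans les espaces produit,} Ast\'erisque 78 (1980)\smallskip

\noindent [MW]\ \ T. Matos-Wiederhold, {\it A concise proof of the $L_0$ dichotomy,} preprint (2026), arXiv:2604.02589\smallskip

\noindent [Mi]\ \ B. D. Miller, {\it The graph-theoretic approach to descriptive set theory,} Bull. Symbolic Logic 18 (2012), 554--575

\end{document}
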